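\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\y}{\mathbf y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
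\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\ld}{\dim_{\mathrm{loc}}}
\allowdisplaybreaks

\title[Self-similar sets through given points]{On the local dimension of the parameters for which a self-similar set contains given points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_\la$ be the attractor of $\{\la x,\la x+1-\la\}$. For distinct $y_1,\dots,y_p\in(0,1/2)$ let $\La(\y)$ be the set of $\la\in(0,1/2]$ for which $K_\la$ contains all the $y_i$. Jiang, Kong, Li and Wang proved that $\dim_H\La(\y)=1$. We show that the local dimension of $\La(\y)$ at $\la$ is at most $\max\{0,\,p\dim_HK_\la-(p-1)\}$. The only exception, which does occur, is when $p=3$ and one point is the sum of the other two. For almost every $\y$ equality holds at every point of $\La(\y)$. For every $\y$ it holds on an explicit interval ending at $1/2$, outside a small set.
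\end{abstract}

\keywords{Hausdorff dimension, self-similar set, Cantor set, intersection, entropy.}
\subjclass[2020]{Primary: 28A78; Secondary: 28A80, 37A35, 11A63}
\maketitle

\section{Introduction}

Given $\la\in(0,1/2]$, the maps $\la x$ and $\la x+1-\la$ have the attractor
\[
K_\la=\Big\{(1-\la)\sum_{n\ge1}i_n\la^{n-1}: i_n\in\{0,1\}\Big\}.
\]
Put $\La(x)=\{\la\in(0,1/2]:x\in K_\la\}$. Throughout, $p\ge2$, the vector $\y=(y_1,\dots,y_p)$ has \emph{distinct} coordinates in $(0,1/2)$, and $\La(\y)=\bigcap_{i=1}^p\La(y_i)$. Jiang, Kong, Li and Wang \cite{JKLW} showed that each $\La(y_i)$ is a Cantor set with local dimension $\log2/(-\log\la)$ at $\la$. Using thickness, they proved
\begin{equation}\label{eq:JKLW}
\dim_H\La(\y)=1.
\end{equation}
This only reflects the behaviour of $\La(\y)$ at $\la=1/2$, where $K_\la$ is an interval. We ask for the value of
\[
\ld(\y,\la):=\lim_{\de\to0^+}\dim_H\big(\La(\y)\cap(\la-\de,\la+\de)\big)
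\]
at the other parameters. If the codimensions of the sets $\La(y_i)$ add up, the answer should be
\[
d_p(\la):=\frac{p\log2}{-\log\la}-(p-1),
\]
which is positive exactly when $\la>c_p:=2^{-p/(p-1)}$. Our first result is the upper bound, for all points and all parameters. Call $\y$ an \emph{additive triple} if $p=3$ and one coordinate is the sum of the other two.

\begin{theorem}\label{main:upper}
If $\y$ is not an additive triple, then
\[
\dim_H\big(\La(\y)\cap(0,\la]\big)\le\max\{0,d_p(\la)\}\qquad\text{for all }\la\in(0,1/2].
\]
For an additive triple the same holds with the bound $\max\{0,d_3(\la),\frac{\log3}{-\log\la}-1\}$.
\end{theorem}

For instance, $\La(y_1)\cap\La(y_2)\cap(0,1/4]$ has dimension zero whenever $y_1\ne y_2$. The extra term for additive triples matters only when $1/3<\la<3/8$, and there it is sharp (Example \ref{ex:triple}). The second result shows that $d_p$ is the correct value in the whole range.

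\begin{theorem}\label{main:typical}
For Lebesgue almost every $\y$, the set $\La(\y)$ is a Cantor subset of $(c_p,1/2]$, and every $\la\in\La(\y)$ satisfies
\begin{equation}\label{eq:formula}
\ld(\y,\la)=d_p(\la).
\end{equation}
Each open subinterval of $(c_p,1/2)$ meets $\La(\y)$ for a set of $\y$ of positive measure.
\end{theorem}

When $K_\la$ is thick enough, we obtain the formula for every choice of the points.

\begin{theorem}\label{main:every}
Let $\y$ be arbitrary.
\begin{enumerate}[{\rm(i)}]
\item If $p=2$, then \eqref{eq:formula} holds at every non-isolated point $\la>\sqrt2-1$ of $\La(\y)$.
\item If $p\ge3$, then the points $\la\ge\frac12-\frac1{100p^2}$ of $\La(\y)$ at which \eqref{eq:formula} fails form a set of Hausdorff dimension at most $\log_23-1<0.59$. This set has dimension zero if $y_1,\dots,y_p$ are linearly independent over $\Q$.
\end{enumerate}
\end{theorem}

In particular we get the exact rate of convergence in \eqref{eq:JKLW}.

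\begin{corollary}\label{cor:rate}
For every $\y$,
\[
\dim_H\big(\La(\y)\cap(0,\tfrac12-\ep]\big)=1-\frac{2p}{\log2}\,\ep+o(\ep)\qquad\text{as }\ep\to0^+.
\]
\end{corollary}

Theorem \ref{main:upper} is a nonlinear relative of Furstenberg's intersection conjecture, proved by Shmerkin \cite{S19} and Wu \cite{Wu} and extended to several sets by Corso and Shmerkin \cite{CS}. Intersections of a fixed product of Cantor sets with a curve were studied by Yu \cite{Yu} and recently by Jiang, Li and Xi \cite{JLX}. In our problem a magnification of $\La(\y)$ at $\la$ is a linear slice of $K_\la^p$. All factors have the same ratio, and both the ratio and the direction of the slice vary with $\la$. So neither multiplicative independence nor exponential separation is at hand.

We therefore prove an entropy formula for images of ergodic measures that needs no separation (Proposition \ref{prop:entropy}). On the line, such a formula is due to Hochman \cite{H14} and Jordan and Rapaport \cite{JR} under exponential separation. For self-similar measures on the line, separation was recently removed by OpenAI \cite{OAI} and by Kittle and Kogler \cite{KK}. We need general ergodic measures, several dimensions and Jordan blocks. Our proof uses Hochman's method of entropy growth \cite{H14,H15}. It also uses the device of playing many independent copies of a block against the small size of their sumset, which appears in \cite{OAI}.

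Section \ref{sec:entropy} contains the entropy formula. Theorems \ref{main:upper}, \ref{main:typical} and \ref{main:every} are proved in Sections \ref{sec:upper}, \ref{sec:typical} and \ref{sec:every}. The last section treats additive triples and states what remains open. We always write $L=L(\la)=-\log\la$, and $\sigma$ denotes the shift.

\section{Entropy of images of ergodic measures}\label{sec:entropy}

Let $\om=(\om_i)_{i\in\Z}$ be a stationary ergodic process with values in a finite set $\mathcal B$. Let $M=\R^d$, let $b:\mathcal B\to M$, and let $T$ be a linear map of $M$ whose only complex eigenvalue is $\la\in(0,1/2)$. Put
\[
Y_n=\sum_{i=1}^nT^{i-1}b(\om_i),\qquad Y=\lim_nY_n,\qquad \cD_ix=\lfloor T^{-i}x\rfloor\in\Z^d .
\]
We write $H$ for Shannon entropy and $I$ for mutual information. For a random vector $\xi$, or its law, put $H_i(\xi)=H(\cD_i\xi)$. Define
\[
h=h(M)=\lim_n\tfrac1nH(Y_n),\qquad \beta=\beta(M)=\lim_n\tfrac1nH_n(Y).
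\]
The first limit exists by subadditivity, and the second is justified below. Clearly $\beta\le h$. Since $(T/\la)^{\pm n}$ grows polynomially, replacing $\cD_n$ by cubes of side $\la^n$ changes entropies by $O(\log n)$. The same definitions apply to the quotient of $M$ by a $T$-invariant subspace.

\begin{proposition}\label{prop:entropy}
There is a $T$-invariant subspace $V\subset M$ with $\beta(M)=h(M/V)+L\dim V$.
\end{proposition}

Every eigenvector $w$ satisfies $\beta(M)\le\beta(M/\R w)+L$. If equality holds for some $w$, the proposition follows by induction on $d$. So in the rest of this section we assume
\begin{equation}\label{eq:unsat}
\beta(M/\R w)+L>\beta\quad\text{for every eigenvector }w,
\end{equation}
and we prove $h=\beta$.

The formula $\|x\|=\sum_{i\in\Z}2^{-i}\min\{1,|T^{-i}x|\}$ defines a translation invariant metric with $\|Tx\|=\|x\|/2$, $\|2x\|\ge\|x\|$ and $|x|\le C(1+\|x\|)^C$. Hence, for any $\sigma$-algebra $\cF$,
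\begin{equation}\label{eq:perturb}
|H_i(\xi|\cF)-H_i(\xi'|\cF)|\le C\log\big(2+2^i\,\E\|\xi-\xi'\|\big).
\end{equation}
Adding an $\cF$-measurable vector to $\xi$ changes $H_i(\xi|\cF)$ by at most $C$. Since $H(\cD_i\xi|\cD_j\xi)\le C$ for $i\le j$, telescoping gives
\begin{equation}\label{eq:multi}
H_n(\xi)\ge\frac1m\sum_{i=0}^{n-m}H(\cD_{i+m}\xi\,|\,\cD_i\xi)-\frac{Cn}m\qquad(m\le n).
\end{equation}
The $i$-th term is concave in the law of $\xi$. It equals $H_m(\xi')+O(1)$ if $\xi$ is a translate of $T^i\xi'$ with $|\xi'|\le C$.

Let $\cG_i$ be generated by $(\om_j)_{j\le i}$, and let $\theta_i$ be the conditional law of $Y\circ\sigma^i$ given $\cG_i$. For $i\ge0$, both $\theta_0$ and the law of $Y$ are mixtures of translates of $T^i\theta_i$. As $I(\om_1,\dots,\om_m;\cG_0)=o(m)$, we have $\E H_m(\theta_0)=H_m(Y)+o(m)$. Together with \eqref{eq:multi}, this shows that the limit $\beta$ exists.

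\subsection{Growth of entropy}
Let $\mathsf u_w$ be the uniform probability measure on the segment $[0,w]$, and put $g_m^w=\frac1mH_m(\theta_0*\mathsf u_w)$.

\begin{lemma}\label{lem:segments}
There is $\de_0>0$ such that $e_m:=(\beta-g_m^0)_++(\beta+\de_0-\inf_{|w|=1}g_m^w)_+$ satisfies $\E e_m\to0$.
\end{lemma}

\begin{proof}
For $|w|=1$ put $w_i=T^{-i}w/|T^{-i}w|$. Apart from a mass at most $|T^{-i}w|^{-1}$, which is summable in $i$, the measure $\mathsf u_w$ is a mixture of translates of $T^i\mathsf u_{w_i}$. So \eqref{eq:multi} gives
\begin{equation}\label{eq:g}
g_m^w\ge\E\Big[\frac1m\sum_{i=0}^{m-r}g_r^{w_i}\circ\sigma^i\,\Big|\,\cG_0\Big]-\frac Cr\qquad(r\le m).
\end{equation}
This also holds for $w=w_i=0$. The mean ergodic theorem then disposes of the first term of $e_m$.

Let $\mathcal E$ be the compact set of unit eigenvectors. For $w\in\mathcal E$ we have $w_i=w$ and $\E g_r^w\to\beta(M/\R w)+L>\beta$. For fixed $r$, a small enough change of $w$ changes $g_r^w$ by at most $C/r$. By \eqref{eq:g}, the infimum of $g_m^{w'}$ over a neighbourhood of $w$ in $\mathcal E$ therefore exceeds a constant larger than $\beta$, with probability tending to $1$. By compactness, $\tilde g_r:=\inf_{w\in\mathcal E}g_r^w$ satisfies $\liminf_r\E\tilde g_r\ge\beta+2\de_0$ for some $\de_0>0$.

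For an arbitrary unit vector $w$, the coordinates of $\la^iT^{-i}w$ are polynomials in $i$ of degree less than $d$. If $i$ is at distance at least $R$ from the roots of the nonzero ones, then $|(T-\la)w_i|\le C/R$. So $g_r^{w_i}\ge\tilde g_r-C/r$ for all but $O_r(1)$ indices $i$, uniformly in $w$. Now apply \eqref{eq:g} and the ergodic theorem with $r$ large.
\end{proof}

\begin{lemma}\label{lem:growth}
For every $c>0$ there is $\de>0$ such that, with probability tending to $1$ as $n\to\infty$, we have $H_n(\theta_0*\zeta)\ge(\beta+\de)n$ for all probability measures $\zeta$ on $[0,1]^d$ with $H_n(\zeta)\ge cn$.
\end{lemma}

\begin{proof}
Let $Z$ have law $\zeta$. Given $l$, let $Z'$ be a conditionally independent copy of $Z$ given $\cD_lZ$. Then
\[
H(\cD_{l+r}Z|\cD_lZ)=H(\cD_{l+r}Z|Z')\le C+Cr\,\PP\big(|T^{-l-r}(Z-Z')|\ge1\big).
\]
The sum of the left side over $0\le l<n$ is at least $rcn-Cr^2$. Fixing $r$ large, we find $c'=c'(c)>0$ such that, for large $n$, at least $c'n$ indices $l<n$ are \emph{active}, meaning that $\PP(c'\le|T^{-l}(Z-Z')|\le\sqrt d)\ge c'$.

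Fix $m$, then a large $K$, then a large $k$. Let $l=i+m$ be active. Take $k$ independent copies of the exchangeable pair $(Z,Z')$ and condition on the unordered pairs. The sum of the $k$ copies of $Z$ becomes $x+\sum_a\ep_aT^lv_a$, with independent fair bits $\ep_a$. With probability at least $1/2$, some $K$ of the $v_a$ lie within $1/K$ of one vector $v$ with $c'\le|v|\le\sqrt d$. In that case condition on the other bits, replace these $K$ vectors by $v$, and add $UT^lv$ with $U$ uniform on $[0,1]$. This moves the sum by a vector in $T^lB(0,C)$ and turns it into $x'+(S+U)T^lv$, where $S$ is binomial. As $K$ is large, at least half of the law of $S+U$ is a mixture of uniform laws on intervals of length $|T^mv|^{-1}$.

So, after this harmless displacement, a quarter of $\zeta^{*k}$ is a mixture of translates of measures $T^i\mathsf u_w$ with $|w|=1$. Regard the rest of it, and all of it when $i+m$ is inactive, as a mixture of point masses. By \eqref{eq:multi},
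\[
\frac1nH_n(\theta_0*\zeta^{*k})\ge\beta+\frac{c'\de_0}4-\frac Cm-\E\Big[\frac1n\sum_{i<n}e_m\circ\sigma^i\,\Big|\,\cG_0\Big]-o(1),
\]
with $C$ independent of $m$ and $k$. If $m$ was chosen large, the right side exceeds $\beta+c'\de_0/8$ with probability tending to $1$. The Kaimanovich--Vershik inequality (see \cite[Section 4]{H14}), applied after rounding to $T^n\Z^d$, states that
\[
kH_n(\theta_0*\zeta)\ge H_n(\theta_0*\zeta^{*k})+(k-1)H_n(\theta_0)-O_k(1).
\]
By Lemma \ref{lem:segments} we may take $\de=c'\de_0/(16k)$.
\end{proof}

\begin{lemma}\label{lem:dependent}
Suppose that a finitely valued random vector $Z$ and a $\sigma$-algebra $\cF$, both depending on $n$, satisfy
\[
I(\cD_nY;Z,\cF)=o(n),\qquad H_0(Z|\cF)=o(n),\qquad H_n(Y+Z|\cF)\le\beta n+o(n).
\]
Then $H_n(Z|\cF)=o(n)$.
\end{lemma}

\begin{proof}
Resample $\om$ conditionally on $\cD_nY$. The hypotheses persist, and now $I(\om;Z,\cF)=o(n)$. Fix $m$ and let $i$ run over the multiples of $m$ in $[0,n-m]$. Let $\zeta_i$ be the law of $T^{-i}Z-\cD_iZ$ given $\cG_i$, $\cF$ and $\cD_iZ$. By the chain rule,
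\begin{equation}\label{eq:Zupper}
H_n(Z|\cF)\le H_n(Z|\cF,\om)+o(n)\le\sum_i\E H_m(\zeta_i)+Cn/m+o(n),
\end{equation}
and $\sum_iI(\om_{i+1},\dots,\om_{i+m};Z,\cF\,|\,\cG_i)=o(n)$. So by Pinsker's inequality, for all but $o(n)$ indices $i$, we can resample $(\om_j)_{j>i}$ to be conditionally independent of $(Z,\cF)$ given $\cG_i$, while changing $\om_{i+1},\dots,\om_{i+m}$ only with probability $o(1)$. Telescoping, conditioning and \eqref{eq:perturb} give
\[
H_n(Y+Z|\cF)\ge\sum_i\E H_m(\theta_i*\zeta_i)-Cn/m-o(n).
\]
Let $c>0$. By Lemmas \ref{lem:segments} and \ref{lem:growth}, the $i$-th term is at least $m\big(\beta+\de\,\PP(H_m(\zeta_i)\ge cm)\big)-o(m)$. Hence the average over $i$ of $\PP(H_m(\zeta_i)\ge cm)$ tends to $0$ as $n\to\infty$ and then $m\to\infty$. Since $c$ is arbitrary, \eqref{eq:Zupper} finishes the proof.
\end{proof}

\subsection{The entropy formula}

We use the metric Ramsey theorem of Bartal, Linial, Mendel and Naor \cite{BLMN}: for every $\ep\in(0,1)$ there is $C$ such that each metric space $(X,\rho)$ with $N$ points has a subset of at least $N^{1-\ep}$ points carrying an ultrametric $\rho'$ with $\rho\le\rho'\le C\rho$. Repeated use splits $X$ into $O(1+N^\ep\log N)$ such subsets.

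\begin{proof}[Proof of Proposition \ref{prop:entropy}]
Suppose $h-\beta=2\ga>0$, and let $n\to\infty$. Split the range of $Y_n$ into at most $e^{\ga n}$ subsets as above, and partition each into ultrametric balls of radius $2^{-l}$. We obtain nested partitions $\cP_l$, $l\ge n$, with the following properties. Atoms of $\cP_l$ have $\|\cdot\|$-diameter at most $2^{-l}$. Distinct atoms of $\cP_l$ in the same subset are at least $2^{-l}/C$ apart. Consequently
\begin{equation}\label{eq:Pn}
H(\cP_nY_n)\le\ga n+H_n(Y)+C=(h-\ga)n+o(n),
\end{equation}
where $\cP_lx$ is the atom containing $x$. Choose $J=J(n)$ such that $\cP_{Jn}$ separates points.

Mark one most probable child of each atom. Say that $x$ \emph{jumps at level} $l\ge n$ if $\cP_{l+1}x$ is not marked. Let $c_l(x)$ be the point reached from $\cP_lx$ by following marked children. An unmarked child has conditional probability at most $1/2$, so the expected number of jumps of $Y_n$ is at most $H(Y_n)/\log2\le Cn$.

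Put $X_j=Y_n\circ\sigma^{jn}$. For $i\ge0$ let $\cF_i$ be generated by the atoms $\cP_{i+jn}X_{-j}$, $j\ge1$. Let $N_i$ be the number of $j\ge1$ such that $X_{-j}$ jumps at level $i+jn$, and put
\[
Z=\sum_{j=1}^JT^{-jn}X_{-j},\qquad Z_i=\sum_{j=1}^JT^{-jn}c_{i+jn}(X_{-j}).
\]
Then $\|Z-Z_i\|\le\sum_{l\ge i}2^{-l}N_l$, and any $n$ consecutive values of $\E N_l$ sum to at most $Cn$. Therefore
\begin{equation}\label{eq:tails}
2^i\,\E\|Z-Z_i\|\le Cn,\qquad \frac1n\sum_{i=0}^{n-1}2^i\,\E\|Z-Z_{i+m}\|\le C2^{-m}.
\end{equation}

\emph{Step 1: near independence.} The stationary process $\big((\cP_{jn}X_{a-j})_{1\le j\le J}\big)_{a\in\Z}$ has the same entropy rate as $(X_j)$, and that rate is at least $nh=H(Y_n)-o(n)$. This says
\[
H(\cP_nX_0|\cF_n)+\sum_{i=0}^{n-1}H(\cF_{i+1}|\cF_i)\ge H(\cP_nY_n)+\sum_{l\ge n}H(\cP_{l+1}Y_n|\cP_lY_n)-o(n).
\]
Put $\kappa_i=\sum_{j\ge1}H(\cP_{i+jn+1}Y_n|\cP_{i+jn}Y_n)-H(\cF_{i+1}|\cF_i)\ge0$. It follows that
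\begin{equation}\label{eq:indep}
I(\cP_nX_0;\cF_n)=o(n),\qquad\sum_{i=0}^{n-1}\kappa_i=o(n).
\end{equation}
Here $\kappa_i$ is the mean relative entropy of the step from $\cF_i$ to $\cF_{i+1}$ with respect to the \emph{independent model}, in which each block $X_{-j}$ independently picks a child of its current atom according to the law of $Y_n$.

\emph{Step 2: $H_n(Z|\cF_0)=o(n)$.} For $a\ge J$, the vector $T^{-an}Y\circ\sigma^{-an}$ differs from $Y+Z$ by an $\cF_0$-measurable vector. Also $H_0(Y+Z|\cF_0)=O(\log n)$ by \eqref{eq:perturb} and \eqref{eq:tails}. So
\[
H_{(a+1)n}(Y)-H_{an}(Y)\ge H_n(Y+Z|\cF_0)-O(\log n).
\]
The averages over $a$ of the left side tend to $\beta n$. By \eqref{eq:tails} and \eqref{eq:indep}, Lemma \ref{lem:dependent} applies to $Z_n$ and $\cF_0$. Passing between $Z_n$ and $Z$ costs $O(\log n)$, so the claim follows.

\emph{Step 3: $\ep_n:=\frac1n\sum_{i=0}^{n-1}\PP(N_i>0)\to0$.} Fix a large $m$ and take $i$ uniformly from $[0,n-m]$. By Step 2, $I(\cD_nZ;\cF_{i+m}|\cF_i)=o(1)$ on average. Let $Z'_{i+m}$ be a conditionally independent copy of $Z_{i+m}$ given $\cF_i$. By \eqref{eq:tails}, outside probability $C2^{-m/2}$ the point $Z_{i+m}$ lies within $2^{-i-m/2}$ of the $\cD_n$-cell of $Z$. By Pinsker's inequality the same holds for $Z'_{i+m}$, up to $o(1)$. Thus
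\[
\PP\big(\|Z_{i+m}-Z'_{i+m}\|>C2^{-i-m/2}\big)\le C2^{-m/2}+o(1).
\]
By \eqref{eq:indep}, we may compute the $m$ steps after $\cF_i$ in the independent model, at the cost of $o(1)$. There, given $\cF_i$, the difference $Z_{i+m}-Z'_{i+m}$ is a sum of independent symmetric vectors indexed by $j$. If $N_i>0$, then with conditional probability at least $1/2$ some block and its copy pick different children at the first step. The corresponding summand has size at least $2^{-i}/C$. Changing the sign of the first such summand shows that the whole sum then has size at least $2^{-i}/(2C)$ with conditional probability at least $1/2$. Hence $\limsup\ep_n\le C2^{-m/2}$ for all large $m$.

\emph{Step 4: decoding a sum.} Let $\cN=\{jn+l: X_j\text{ jumps at level }l\}\subset\Z$. This random set is stationary under translation by $n$, and an index $0\le i<n$ belongs to it exactly when $N_i>0$. By Step 3 its entropy per $n$ sites is $o(n)$. So $H(X_0|\cN)\ge nh-o(n)$, and \eqref{eq:Pn} gives
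\begin{equation}\label{eq:hidden}
H(X_0\,|\,\cN,\cP_nX_0)\ge\ga n-o(n).
\end{equation}
Fix $k$. Take independent copies $(X^a,\cN^a)$ of $(X_0,\cN)$ and independent uniform shifts $s_a\in\{0,\dots,n-1\}$, for $1\le a\le k$. Put $S=\sum_aT^{s_a}X^a$, and let $\mathcal S$ consist of all $s_a$, $\cN^a$ and $\cP_nX^a$.

Knowing $S$ and $\mathcal S$, reveal the atoms $\cP_{l+1}X^a$ in the order of the times $i=l+s_a$. Suppose that $[i,i+K]$ misses $\cN^{a'}+s_{a'}$ for all $a'\ne a$. Then each $T^{s_{a'}}X^{a'}$ with $a'\ne a$ is already known to within $2^{-i-K}$, so $X^a$ is known to within $k2^{-l-K}$. For a suitable $K=K(k)$ this determines $\cP_{l+1}X^a$. The opposite event is $\mathcal S$-measurable, is independent of $X^a$, and has probability at most $k(K+1)\ep_n$. Therefore
\[
H(X^1,\dots,X^k|S,\mathcal S)\le k^2(K+1)\ep_n\sum_{l\ge n}H(\cP_{l+1}Y_n|\cP_lY_n)=o(n).
\]
With \eqref{eq:hidden}, this gives $H(S)\ge k\ga n-o(n)$. But $S=\sum_{i<2n}T^iv_i$, where each $v_i$ is a sum of at most $k$ elements of $b(\mathcal B)$. So $H(S)\le2n\,\#\mathcal B\log(k+1)$, a contradiction for large $k$.
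\end{proof}

\section{Upper bound for the dimension of $\La(\y)$}\label{sec:upper}

In this section we magnify $\La(\y)$ and prove Theorem \ref{main:upper}. Let $\cA=\{0,1\}^p$. For $\om\in\cA^\N$ put $\pi_t(\om)=(1-t)\sum_{n\ge1}\om_nt^{n-1}$; finite words are padded with zeros. Let $E=\La(\y)\setminus\{1/2\}$. Each $\la\in E$ has a unique coding $\om^\la$ with $\pi_\la(\om^\la)=\y$, and $\om_1^\la=0$. Put
\[
F_\la(t)=\pi_t(\om^\la)-\y,\qquad D_\la=F_\la'(\la).
\]
By \cite[Lemmas 2.1 and 2.2]{JKLW}, the coordinates of $D_\la$ are positive, and each coordinate of $\la\mapsto\om^\la$ is a lexicographically decreasing homeomorphism onto its image. We identify measures on $E$ with measures on codings.

Call $\la\in E$ \emph{resonant} if $Q\cdot F_\la\equiv0$ for some nonzero $Q\in\Z[t]^p$. We may take $Q(0)\ne0$. As $F_\la(0)=-\y$, resonance forces the $y_i$ to be rationally dependent. Call a pair $(\la,D)\in(0,1/2)\times\R^p$ \emph{free} if $\la$ is transcendental and the coordinates of $D$ are linearly independent over $\Q(\la)$.

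\subsection{Magnification}
Fix $\la$. We use two linear maps $\Phi$ on $\R^p$-valued functions $B$ analytic at $\la$:
\[
\text{(A)}\quad\Phi B=B(\la),\qquad\qquad\text{(B)}\quad\Phi B=\big(B(\la),\ Q\cdot B\bmod(t-\la)^\kappa\big).
\]
In (B), $Q\in\Z[t]^p$ and $\kappa\ge2$ are fixed. In both cases, multiplication by $t$ acts on the target space as a linear map $T$ with the single eigenvalue $\la$.

Let $E_{Q,\kappa}$ be the Borel set of $\la\in E$ for which $Q\cdot F_\la=(t-\la)^\kappa g_\la(t)$ with $g_\la$ analytic and $g_\la(\la)\ne0$. In case (A) take $\la\in E$ and $e=D_\la$. In case (B) take $\la\in E_{Q,\kappa}$ and $e=(D_\la,\kappa g_\la(\la)(t-\la)^{\kappa-1})$. Then $Te=\la e$.

\begin{lemma}\label{lem:linear}
Let $\la'$ belong to $E$ in case {\rm(A)} and to $E_{Q,\kappa}$ in case {\rm(B)}, with $\om^{\la'}|_n=\om^\la|_n$. Put $B(t)=\pi_t(\sigma^n\om^{\la'})-\pi_t(\sigma^n\om^\la)$ and $u=(\la'-\la)/\la^n$. As $n\to\infty$, uniformly in $\la'$, we have $u=O(1)$ and $\Phi B=-ue+o(1)$.
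\end{lemma}

\begin{proof}
We have $F_{\la'}=F_\la+t^nB$, so $F_\la(\la')=-(\la')^nB(\la')$. Since $\la'\to\la$ and $D_\la\ne0$, we get $|\la'-\la|\le C2^{-n}$, and hence $(\la'/\la)^n\to1$. This proves case (A). In case (B), $g_{\la'}\to g_\la$ uniformly on a complex neighbourhood of $\la$. Modulo $(t-\la)^\kappa$,
\[
t^nQ\cdot B\equiv(t-\la')^\kappa g_{\la'}(t)\equiv-\kappa u\la^ng_{\la'}(\la)(t-\la)^{\kappa-1}+O(\la^{2n}).
\]
Multiplication by $t^{-n}$ has norm $O(n^\kappa\la^{-n})$ and acts on $(t-\la)^{\kappa-1}$ as $\la^{-n}$.
\end{proof}

If the codings differ at place $n+1$, then $|B(\la)|\ge1-2\la$, so $|\la'-\la|\asymp\la^n$. Hence the lower local dimension at $\la$ of a measure $\nu$ on $E$ is $\underline h(\om^\la)/L$, where $\underline h(\om)=\liminf_n-\frac1n\log\nu[\om|_n]$.

We recall Furstenberg's CP chains \cite{F,HS}. Fix $\ell\ge1$. For a probability measure $\eta$ on $\cA^\N$ and a word $w$, let $\eta^w$ be the law of $\sigma^{|w|}\om$ given that $\om$ begins with $w$. The CP chain moves from $\eta$ to $\eta^w$, $w\in\cA^\ell$, with probability $\eta[w]$. Let $P$ be an ergodic stationary distribution. Pick $\eta$ according to $P$, and then $\tilde\om$ according to $\eta$. Read in blocks of length $\ell$, the process $\tilde\om$ is stationary and ergodic. It satisfies $H(\tilde\om|_{n\ell}\,|\,\eta)=n\ell h_P$ for a constant $h_P$.

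\begin{lemma}\label{lem:CP}
Let $\nu$ be a probability measure on $\cA^\N$. For $\nu$-almost every $\om$ there are ergodic stationary distributions $P^-$ and $P^+$, carried by the accumulation points of $(\nu^{\om|_{n\ell}})_n$, with $h_{P^-}\le\underline h(\om)\le h_{P^+}$.
\end{lemma}

\begin{proof}
The transition operator preserves continuous functions. By the strong law for martingale differences, almost surely every limit $P$ of the empirical distributions of $(\nu^{\om|_{n\ell}})_n$ is stationary, and $-\frac1{n\ell}\log\nu[\om|_{n\ell}]\to h_P$ along the same subsequence. Take a subsequence realizing $\underline h(\om)$, and pass to ergodic components of $P$.
\end{proof}

For an ergodic process $\tilde\om$ over $\cA^\ell$, the vector $Y=\Phi(\pi_\cdot(\tilde\om))\bmod\R e$ has the form studied in Section \ref{sec:entropy}, with $T^\ell$ in place of $T$. From now on $h$ denotes the entropy rate of $\tilde\om$ itself, and all rates, including $\beta$, are taken per letter of $\cA$.

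Suppose that $\nu$ is carried by $E$ in case (A) or by $E_{Q,\kappa}$ in case (B), and that $P$ comes from Lemma \ref{lem:CP} at $\om^\la$. By Lemma \ref{lem:linear}, $Y$ is $\eta$-almost surely constant, and its value is an accumulation point of $\Phi(\pi_\cdot(\sigma^n\om^\la))\bmod\R e$. So $I(\tilde\om|_n;\eta)\ge\beta n-o(n)$, that is,
\begin{equation}\label{eq:fibre}
h\ge\beta+h_P.
\end{equation}

\subsection{Rational subspaces}
Let $W\subset\Q(t)^p$ be a subspace of dimension $k$. Then $\cR=W\cap\Q[t]^p$ is a direct summand of $\Q[t]^p$. So the real span $W_0$ of $\{G(0):G\in\cR\}$ has dimension $k$. Let $\mathsf m(W_0)\le2^k$ be the largest number of points of $\cA$ in a translate of $W_0$.

\begin{lemma}\label{lem:rational}
Let $\la$ be transcendental, let $e$ be any eigenvector of $T$, and let $\tilde\om$ be an ergodic process over $\cA^\ell$ with $h>\beta$. Then there is a subspace $W$, of some dimension $k$, such that
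\[
\beta\ge(k-1)L,\qquad h-\beta\le\log\mathsf m(W_0)-(k-1)L.
\]
Moreover, the real span $V$ of $\Phi(\cR)$ contains $e$, and $T=\la$ on $V$. In case {\rm(A)}, if $(\la,e)$ is free, then $k=p$ and $\beta=(p-1)L$.
\end{lemma}

\begin{proof}
Note that $T$ is a polynomial in $T^\ell$. So Proposition \ref{prop:entropy} gives a $T$-invariant subspace $V\ni e$, of some dimension $k$, with $\beta=h'+(k-1)L$. Here $h'$ is the entropy rate of the finitely valued variables $\Phi(\pi_\cdot(\tilde\om|_n))\bmod V$. Put $\cR=\{G\in\Q[t]^p:\Phi G\in V\}$. Every nonzero element of $\Q[t]$ acts invertibly on the target space and on $V$. Hence $\cR=W\cap\Q[t]^p$ for a subspace $W$, say of dimension $r$.

If two words have the same image modulo $V$, their first distinct letters differ by an element of $W_0$. So at most $\mathsf m(W_0)^n$ words of length $n$ have a given image, and
\[
(k-1)L<(k-1)L+h-\beta=h-h'\le\log\mathsf m(W_0)\le rL .
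\]
Thus $r\ge k$. Since $\la$ is transcendental, the vectors $G(\la)$, $G\in\cR$, span a space of dimension $r$. It follows that $r=k$, that $\Phi(\cR)$ spans $V$, and that the projection to $\R^p$ is injective on $V$. This projection turns $T$ into multiplication by $\la$, so $T=\la$ on $V$. Finally, if $k<p$ in case (A), a nonzero $Q\in\Z[t]^p$ orthogonal to $W$ satisfies $Q(\la)\cdot e=0$.
\end{proof}

Let $E_0$ be the union of the algebraic numbers and all the sets $E_{Q,\kappa}$ with $\kappa\ge2$. For $\la\in E\setminus E_0$ and $Q\in\Z[t]^p$ we have
\begin{equation}\label{eq:rigid}
Q(\la)\cdot D_\la=0\quad\Longrightarrow\quad Q\cdot F_\la\equiv0.
\end{equation}
In particular, $(\la,D_\la)$ is then free unless $\la$ is resonant.

\begin{lemma}\label{lem:E0}
$\dim_HE_0=0$.
\end{lemma}

\begin{proof}
Otherwise some $E_{Q,\kappa}$ carries a Frostman measure of positive exponent. Lemma \ref{lem:CP} gives a transcendental $\la\in E_{Q,\kappa}$ and $P$ with $h_P>0$. By \eqref{eq:fibre}, Lemma \ref{lem:rational} applies in case (B). For $G\in\cR$, the equality $T\Phi G=\la\Phi G$ says that $(t-\la)^{\kappa-1}$ divides $Q\cdot G\in\Q[t]$. Hence $Q\cdot G=0$. So the second component vanishes on $V$. But $e\in V$ has a nonzero second component.
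\end{proof}

The last ingredient rests on a theorem of Kupavskii and Weltge \cite{KW}: if $S$ and $S'$ both span $\R^k$ and all scalar products between them lie in $\{0,1\}$, then $\#S\cdot\#S'\le(k+1)2^k$.

\begin{lemma}\label{lem:cube}
Suppose that $\y\in W_0$, $k=\dim W_0<p$ and $\mathsf m=\mathsf m(W_0)>2^{k-1}$. Then $k\ge2$ and $\mathsf m\le\frac342^k$. Unless $\y$ is an additive triple, $\log_2\mathsf m\le p(k-1)/(p-1)$.
\end{lemma}

\begin{proof}
Let $S$ be a set of $\mathsf m$ points of $\cA$ in a translate of $W_0$. Reflect coordinates so that $0\in S$. Since $\mathsf m>2^{k-1}$, the set $S$ spans the reflected subspace, which contains a vector $(\pm y_i)_i$. So the $p$ coordinate functionals on this subspace are nonzero and distinct.

Choose a basis $x_1,\dots,x_k$ among them, and write another one as $\sum a_ix_i$. If some $a_i\notin\{0,\pm1\}$, or if the functional is $-x_i$, then it takes values in $\{0,1\}$ on at most half of $\{0,1\}^k$, which is excluded. So at least two $a_i$ equal $\pm1$. This gives $k\ge2$ and $x:=\mathsf m/2^k\le3/4$.

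Apply \cite{KW} to $S$ and the set consisting of the $p$ functionals and $0$. We get $p+1\le(k+1)/x$. If $k=2$, then $\mathsf m=3$, $p=3$ and $y_3=\pm y_1\pm y_2$, so $\y$ is an additive triple. If $k\ge3$, then
\[
\frac{k-1}{p-1}\ge\frac{x(k-1)}{k+1-2x}\ge\frac x{2-x}\ge\log_2(2x).
\]
The last inequality holds because the difference decreases on $[1/2,3/4]$ and $3/5>\log_2(3/2)$. Finally, $\log_2\mathsf m=k-1+\log_2(2x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:upper}]
Suppose $0<\alpha<\dim_H(E\cap(0,\la_1])$, and take a Frostman measure of exponent $\alpha$ on this set. Lemmas \ref{lem:CP} and \ref{lem:E0} give $\la\le\la_1$ in $E\setminus E_0$ and $P$ with $h_P\ge\alpha L$. By \eqref{eq:fibre} and Lemma \ref{lem:rational} in case (A),
\begin{equation}\label{eq:alpha}
0<\alpha L\le\log\mathsf m(W_0)-(k-1)L.
\end{equation}
If $k=p$, then $\alpha\le d_p(\la)$.

Let $k<p$. Each $Q\in\Z[t]^p$ orthogonal to $W$ satisfies $Q(\la)\cdot D_\la=0$. So $Q\cdot F_\la\equiv0$ by \eqref{eq:rigid}, and $Q(0)\cdot\y=0$. These vectors $Q(0)$ span a space of dimension $p-k$, which must be $W_0^\perp$. Hence $\y\in W_0$. By \eqref{eq:alpha} we have $\mathsf m(W_0)>2^{k-1}$, so Lemma \ref{lem:cube} applies. It gives
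\begin{equation}\label{eq:res}
2\le k<p,\qquad\alpha L\le\log(\tfrac342^k)-(k-1)L\le\log3-L.
\end{equation}
Unless $\y$ is an additive triple, it also gives $\alpha\le\frac{k-1}{p-1}d_p(\la)$, whence $\alpha\le d_p(\la)$. The bounds in the theorem are nondecreasing in $\la$, so we are done.
\end{proof}

\begin{corollary}\label{cor:resonant}
The set of resonant parameters has dimension at most $\log_23-1$. It has dimension zero if $p=2$.
\end{corollary}

\begin{proof}
Repeat the last proof with a Frostman measure on $\{\la\in E:Q\cdot F_\la\equiv0\}$, where $Q(0)\ne0$. On this set a fixed linear recurrence expresses $Q(0)\cdot\om_n^\la$ through the preceding letters, for all large $n$. The process $\tilde\om$ inherits it, so $\beta\le h\le(p-1)\log2<(p-1)L$. Thus $k<p$, and \eqref{eq:res} holds.
\end{proof}

\section{Local dimension for almost all points}\label{sec:typical}

Here we prove Theorem \ref{main:typical}. With Example \ref{ex:triple} in mind, we allow any digit set $S\subset\cA$ containing $0$ and the unit vectors. Put $d_S(\la)=\log\#S/L-(p-1)$, and note that $d_S(\la)>0$ implies $\la>1/4$. The main step is the following.

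\begin{proposition}\label{prop:density}
There is a Borel set $E_1$ of Hausdorff dimension zero with the following property. Let $\la_0\in(0,1/2)\setminus E_1$ with $d_S(\la_0)>0$. Let $\om^0\in S^\N$ and $D_0=\partial_\la\pi_{\la_0}(\om^0)$, and suppose that $(\la_0,D_0)$ is free. Then there is $C$ such that, for all small $\rho_0$, the ball $B(\pi_{\la_0}(\om^0),C\rho_0)$ contains a Borel set of measure at least $\rho_0^p/C$ of points $\y$ with
\[
\dim_H\{\la\in[\la_0,\la_0+\rho_0]:\y\in\pi_\la(S^\N)\}\ge d_S(\la_0).
\]
\end{proposition}

Following Shmerkin \cite{S14}, we take Fourier decay from every $\ell$-th digit and full dimension from the others. Let $\om$ have independent digits, uniform in $S$. Put $\chi(\xi)=\frac1{\#S}\sum_{a\in S}e^{2\pi ia\cdot\xi}$ and
\[
\Theta_\la(R)=\sup_{|\xi|\ge R}\prod_{j\ge1}\big|\chi\big((1-\la)\la^{j\ell-1}\xi\big)\big|.
\]

\begin{lemma}\label{lem:EK}
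There is a Borel set $E_1$ of dimension zero such that, for $\la_0\in(1/4,1/2)\setminus E_1$ and every $S$ and $\ell$, there are $C,\de>0$ with
\[
\Theta_{\la_0}(R)+\frac1\rho\int_{\la_0}^{\la_0+\rho}\Theta_\la(R)\,d\la\le CR^{-\de}\qquad(R\ge1,\ 0<\rho<1/2-\la_0).
\]
\end{lemma}

\begin{proof}
We first run the Erd\H os--Kahane argument (cf.~\cite{PSS}). Let $\vartheta=\la^{-\ell}\in[2^\ell,4^\ell]$ and $n=\lfloor\log R/\log4^\ell\rfloor-C$. If $|\xi|\ge R$, then in some coordinate the arguments of $\chi$ include, up to sign, the numbers $x\vartheta^j$, $0\le j\le n$, for some $x\in[1,\vartheta]$. Write $x\vartheta^j=k_j+\ep_j$ with $k_j$ the nearest integer. The corresponding factor is at most $1-c\ep_j^2$, and
\[
|k_{j+2}-k_{j+1}^2/k_j|\le C_1\max\{|\ep_j|,|\ep_{j+1}|,|\ep_{j+2}|\}.
\]
If the product exceeds $R^{-\de}$, the right side is less than $1/2$ for all but $C\de n$ indices $j$. Given $k_j$ and $k_{j+1}$, there is then one choice of $k_{j+2}$, except at those indices, where there are boundedly many. Also $\vartheta=k_n/k_{n-1}+O(R^{-1/2})$. So for each $\eta>0$ there is $\de>0$ such that, for large $R$, the set $\{\la\in[1/4,1/2]:\Theta_\la(R)>R^{-\de}\}$ is covered by $R^\eta$ intervals of length $R^{-1/2}$. Taking $R$ dyadic, we see that the parameters without power decay for some $S$ and $\ell$ form a set $E_1$ of dimension zero.

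For $R\ge\rho^{-8}$, the bound on the integral follows from the case $\eta=1/4$. For $R<\rho^{-8}$ put $R'=R^{1/16}<\rho^{-1/2}$. The supremum defining $\Theta_\la(R')$ may be restricted to $|\xi|\le4^\ell R'$, so it is $CR'$-Lipschitz in $\la$. Hence $\Theta_\la(R)\le\Theta_\la(R')\le\Theta_{\la_0}(R')+C/R'$ on the interval of integration.
\end{proof}

Fix a smooth probability density $\varphi$ supported in the unit ball. Put $\varphi_r=r^{-p}\varphi(\cdot/r)$ and $\Delta_r(\mu)=\|\mu*(\varphi_r-\varphi_{r/2})\|_{L^1}$. Let $\mu_{\la,D}$ be the law of $UD+\pi_\la(\om)$, where $U$ is independent and uniform on $[0,1]$.

\begin{lemma}\label{lem:smooth}
Let $(\la_0,D_0)$ be free and $d_S(\la_0)>0$. There is $\ell$ such that for every $\ep>0$ there are $C,\ga>0$ with
\[
\Delta_r(\mu_{\la,aD})\le Cr^\ga+Cr^{-\ep}\big(r^{1/2}+\Theta_\la(r^{-1/2})\big)
\]
for all $r\in(0,1]$, all $a\in[1/4,1]$ and all $(\la,D)$ in a neighbourhood of $(\la_0,D_0)$.
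\end{lemma}

\begin{proof}
Choose $\ell$ with $(1-1/\ell)\log\#S>(p-1)L(\la_0)$. Let $\om'$ be $\om$ with every $\ell$-th digit replaced by $0$. By Lemma \ref{lem:rational}, $\pi_{\la_0}(\om')\bmod\R D_0$ has the maximal rate $\beta=(p-1)L(\la_0)$. So, given $\ep'>0$, for a large multiple $m$ of $\ell$ there is a set of \emph{good} values of $\om'|_m$, of probability greater than $1-\ep'$, with the following property. The good blocks $w$ with $\pi_{\la_0}(w)$ within $3p\la_0^m$ of any given line parallel to $D_0$ have total probability at most $\la_0^{(p-1-\ep')m}$. The same then holds for nearby $(\la,D)$, with distance $2p\la^m$.

Let $\la^{m(n+1)}<r\le\la^{mn}$. Discard the event, of probability at most $Cr^\ga$, that more than $2\ep'n$ of the first $n$ blocks of $\om'$ are not good. If $\pi_\la(\om')$ is within $r$ of a given line parallel to $D$, then each of these blocks has its image within $2p\la^m$ of a parallel line determined by the earlier blocks. Outside the discarded event this has probability at most
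\[
2^n\la_0^{(p-1-\ep')(1-2\ep')mn}\le Cr^{p-1-2\ep},
\]
provided $\ep'$ is small and $m$ is large. So the remaining part $\mu'$ of the law of $aUD+\pi_\la(\om')$ gives mass at most $Cr^{p-2\ep}$ to balls of radius $r$. Hence $\int_{|\xi|\le R}|\widehat{\mu'}|^2\le CR^pr^{p-2\ep}$ for $R\ge1/r$.

Let $\mu''$ be the law of $\pi_\la(\om)-\pi_\la(\om')$. Distinguishing $|\xi|\le r^{-1/2}$ from $|\xi|>r^{-1/2}$, we see that the Fourier transform of $\mu''*(\varphi_r-\varphi_{r/2})$ is bounded by $C(r^{1/2}+\Theta_\la(r^{-1/2}))(1+r|\xi|)^{-p}$. Plancherel's theorem now bounds the $L^2$ norm of $\mu'*\mu''*(\varphi_r-\varphi_{r/2})$ by the second term in the statement. The support is bounded, so the $L^1$ norm obeys the same bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:density}]
Let $\la_0^{N+1}<\rho_0\le\la_0^N$. Take $\la$ uniformly from $I_0=[\la_0,\la_0+\rho_0]$. Let $\om$ be $\om^0|_N$ followed by independent uniform digits, and put $\y=\pi_\la(\om)$. For $I\subset I_0$ let $\mu_I=\PP(\la\in I,\ \y\in\cdot\,)$. For $\rho=2^{-j}\rho_0$, let $\mathcal I_\rho$ be the partition of $I_0$ into intervals of length $\rho$. We claim that
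\begin{equation}\label{eq:besov}
\sum_{I\in\mathcal I_\rho}\Delta_{r\rho}(\mu_I)\le Cr^{\ga}\qquad(0<r\le1),
\end{equation}
for some $C,\ga>0$ independent of $\rho$ and of the small number $\rho_0$.

We may assume $r\ge\rho^{1/2}$. Otherwise refine the partition to the largest $\rho'\le(r\rho)^{2/3}$; this does not decrease the sum, and $r'=r\rho/\rho'$ satisfies $(\rho')^{1/2}\le r'\le r^{1/3}$. Take $t\in I\in\mathcal I_\rho$, and $n\ge N$ with $t^{n+1}<\rho\le t^n$. Given $\la\in I$ and $\om|_n$, we have
\[
\y=\pi_t(\om|_n)+(\la-t)D+t^n\pi_t(\sigma^n\om)+O(n\rho^2),\qquad D=\partial_t\pi_t(\om|_n).
\]
Here $(t,D)$ is close to $(\la_0,D_0)$. So the conditional law of $\y$ has $\Delta_{r\rho}$ at most $\Delta_{ar}(\mu_{t,aD})+Cn\rho/r$, where $a=\rho/t^n$ and $n\rho/r\le Cr^{1/2}$. Average over $\om|_n$, $t$ and $I$. Lemmas \ref{lem:EK} and \ref{lem:smooth}, with $\ep=\min\{\de,1\}/4$, give \eqref{eq:besov}.

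By \eqref{eq:besov}, each $\mu_I$ has a density $f_I$, and $\sum_{I\in\mathcal I_\rho}\|f_I-f_I*\varphi_{r\rho}\|_{L^1}\le Cr^\ga$. Taking $\rho=\rho_0$ and $r$ a small constant shows that every set carrying $\mu_{I_0}$ has Lebesgue measure at least $\rho_0^p/C$.

Now fix $\rho_0$, put $d=d_S(\la_0)$, and take $r=\rho^\eta$ with $\eta>0$. By the separation of cylinders, $\mu_I(B(x,\rho))\le C'\rho^{p+d}$. So $f_I*\varphi_{r\rho}\le C''\rho^{d-p\eta}$. If $I$ is the interval of $\mathcal I_\rho$ containing $\la$, it follows that $\PP(f_I(\y)>2C''\rho^{d-p\eta})\le C\rho^{\eta\ga}$. The conditional law of $\la$ given $\y$ assigns the mass $f_I(\y)/f_{I_0}(\y)$ to $I$. By the Borel--Cantelli lemma, this law has Hausdorff dimension at least $d$ for $\mu_{I_0}$-almost every $\y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:typical}]
Fix $b<1/2$ and put $s=\log2/L(b)<1$. Give $\cA^\N$ the metric in which cylinders of length $n$ have diameter $b^n$; its box dimension is $ps$. The map $(\la,\om)\mapsto\pi_\la(\om)$ and its $\la$-derivatives are locally Lipschitz on $(0,b)\times\cA^\N$. So sets of pairs of dimension less than $p$ have null images. This applies to each of the following.
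\begin{itemize}
\item All pairs, if $b<c_p$, since then $1+ps<p$.
\item The pairs with $\la$ algebraic or in $E_1$. They have dimension at most $ps$.
\item For a nonzero $Q\in\Z[t]^p$, the pairs for which $g_\om(t):=Q(t)\cdot\partial_t\pi_t(\om)$ vanishes identically. Comparing coefficients, each letter after the first lies in a hyperplane determined by the earlier ones. The dimension is at most $1+(p-1)s$.
\item The pairs with $g_\om(\la)=0$ and $g_\om\not\equiv0$. Here $\la$ is a simple zero of some derivative of $g_\om$. So these pairs lie on countably many Lipschitz graphs over $\om$, and have dimension at most $ps$.
\end{itemize}
Thus, for almost every $\y$, each $\la\in E$ satisfies $\la>c_p$ and $\la\notin E_1$, and $(\la,D_\la)$ is free.

Let $I$ be an open interval with rational endpoints. Consider those of these $\y$ for which $E\cap I$ is nonempty but has dimension less than $d_p(\inf I)$. By Proposition \ref{prop:density} with $S=\cA$, this set contains no point at which its outer density is one. So it is null. This gives $\ld(\y,\la)\ge d_p(\la)$ on $E$ for almost every $\y$, and Theorem \ref{main:upper} gives equality. At $\la=1/2$, formula \eqref{eq:formula} holds for every $\y$, by \eqref{eq:JKLW} and Theorem \ref{main:upper}. In particular, the compact nowhere dense set $\La(\y)$ has no isolated points.

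For the last assertion, choose a transcendental $\la_0\notin E_1$ in the given interval. Choose the $p$ coordinate sequences of $\om^0$ one after another, supported in disjoint infinite subsets of $\{2,3,\dots\}$. Each coordinate of $D_0$ can take uncountably many values, so we can make $(\la_0,D_0)$ free. The coordinates of $\pi_{\la_0}(\om^0)$ are positive, with sum at most $\la_0$. Now apply Proposition \ref{prop:density}.
\end{proof}

\section{Local dimension for all points}\label{sec:every}

In this section we prove Theorem \ref{main:every}. We first build a measure of positive dimension on $E$ from a recurrent compact set, in the manner of Moreira and Yoccoz \cite{MY} (see also \cite{JLX}). We then use the entropy formula to show that its dimension must be nearly $d_p$.

Fix $\la_0\in E$ in the range of Theorem \ref{main:every}, and put $D=D_{\la_0}$. Let $\phi$ be the projection of $\R^p$ along $D$ onto $\{0\}\times\R^{p-1}$. The maps $f_w(z)=\phi\pi_{\la_0}(w)+\la_0^{|w|}z$ have the attractor $A=\phi(K_{\la_0}^p)$. Put $z_n=\phi\pi_{\la_0}(\sigma^n\om^{\la_0})$. Given a set $\cK$, let
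\[
N_\ell(z)=\#\{w\in\cA^\ell:f_w^{-1}(z)\in\cK\}.
\]

\subsection{Recurrent sets}
The value $\sqrt2-1$ corresponds to the thickness threshold $1+\sqrt2$ of Hunt, Kan and Yorke \cite{HKY}.

\begin{lemma}\label{lem:recurrent}
There are a nonempty open set $\cU$ of $\{0\}\times\R^{p-1}$, contained in $A$, and a compact set $\cK\subset\cU$ such that the following holds. The bounds on $N_\ell$ are valid on any given compact subset of $\cU$ for all large $\ell$.
\begin{enumerate}[{\rm(i)}]
\item If $p=2$, then $N_\ell\ge2$. If $\la_0$ is not isolated in $E$, then $(z_n)$ has an accumulation point in $\cU$.
\item If $p\ge3$, then $N_\ell\ge\la_0^{-0.6\ell}$, and $f_w(\cU)\subset\cU$ for all $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\la=\la_0$. (i) Exchange the digits $0$ and $1$ in one coordinate. Up to an affine change of variable and the order of the coordinates, $\phi(x_1,x_2)=x_1+v\la^jx_2$ with $v\in(\la,1]$ and $j\ge0$.

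First let $j=0$. Put $\cU=(0,1+v)$. Its four images are $(1-\la)c+\la\cU$ with $c=0,1,v,1+v$. Since $\la(1+v)>\la+\la^2>1-\la$, the first two cover $(0,1+\la v)$ and the last two cover $((1-\la)v,1+v)$. So each point of $J=((1-\la)v,1+\la v)$ has two preimages in $\cU$. A point $z\le(1-\la)v$ has the preimage $z/\la<1+\la v$, so it eventually reaches $J$. The right end is symmetric. For small $\kappa$, each point of $\cK=[\kappa,1+v-\kappa]$ has a preimage in the interior of $\cK$, and the other points of $\cU$ are driven into $\cK$. By compactness we get the bound on $N_\ell$, and also $\cU\subset A$.

For general $j$, take the unions of the $2^j$ copies $\pi_\la(x)+\la^j\cU$ and $\pi_\la(x)+\la^j\cK$, $x\in\{0,1\}^j$. The argument above applies with the digits of the first coordinate read $j$ places ahead.

If $(z_n)$ has no accumulation point in $\cU$, then both digit sequences are eventually equal to the same constant. Undoing the exchange, one coding ends with $0^\infty$ and the other with $1^\infty$. By monotonicity of the codings, $\la$ is then isolated in $E$.

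(ii) Consider a segment $\{x+tD:t\in J\}$, where $J$ is a compact interval of positive length. Its \emph{gaps} are those components of the sets $\{t\in\R:x_i+tD_i\notin K_\la\}$, $1\le i\le p$, that meet $J$. Call the segment \emph{safe} if all its gaps have length at most $|J|/(6p)$. Call it \emph{almost safe} if they have length at most $|J|/(4p)$.

Two gaps of $K_\la$ of length at least $g$ are at distance at least $\tau g$, where $\tau=\la/(1-2\la)>24p^2$. Cut an almost safe segment into $4p$ equal parts. For each $i$ there is at most one gap longer than $|J|/(24p^2)$, and it meets at most two parts. So
\begin{equation}\label{eq:split}
\text{at least $2p$ of the $4p$ parts are safe.}
\end{equation}
Let $\cU$ be the set of $z$ such that $z+\R D$ contains a safe segment. A short segment starting at the origin is safe, so $\cU\ne\emptyset$. The middle two thirds of a safe segment stay almost safe under small translations, so $\cU$ is open. By \eqref{eq:split} we have $\cU\subset A$, and clearly $f_w(\cU)\subset\cU$.

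Iterate \eqref{eq:split} until $|J|\max_iD_i$ first falls below $(1-2\la)\la^\ell$. Since $\log(2p)/\log(4p)\ge2/3$, we get at least $c\la^{-2\ell/3}$ safe segments, with $c>0$ locally uniform in $z\in\cU$. Each lies in a single cube of level $\ell$ of $K_\la^p$, and each cube contains boundedly many of them. After rescaling the cube, they are safe segments with $|J|\ge h_0$, where $h_0>0$ depends only on $\la$ and $D$. Let $\cK$ be the set of $z$ whose line contains such a segment. It is compact because gaps are open.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Suppose that $(z_n)$ has an accumulation point in $\cU$. Then $\ld(\y,\la_0)>0$. If moreover $(\la_0,D)$ is free and $\la_0\notin E_1$, then $\ld(\y,\la_0)\ge d_p(\la_0)$.
\end{proposition}

\begin{proof}
Enlarge $\cK$ to contain a neighbourhood of the accumulation point. Choose $\kappa>0$ such that the closed $2\kappa$-neighbourhood $\cK^+$ of $\cK$ lies in $\cU$.

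\emph{Step 1: a measure on $E$.} Fix a large $\ell$. Take a grid of cubes of diameter $\kappa\la_0^\ell$, and let $\mathcal Q$ be the family of those meeting $\cK^+$. Then $\#\mathcal Q\le C\la_0^{-(p-1)\ell}$, with $C$ independent of $\ell$. In each $q\in\mathcal Q$ choose a point maximizing $N_\ell$, and let $\cW_q$ be the set of words counted there. If $z\in q$ and $u\in\cW_q$, then $f_u^{-1}(z)$ is within $\kappa$ of $\cK$.

Let $w_0=\om^{\la_0}|_{n_0}$, where $n_0$ is large and $z_{n_0}\in\cK$. For a word $w$ extending $w_0$, let $\la_w$ be the parameter near $\la_0$ at which $\pi_{\la_w}(w)$ has first coordinate $y_1$. Put
\[
z(w)=\la_w^{-|w|}\big(\y-\pi_{\la_w}(w)\big)\in\{0\}\times\R^{p-1}.
\]
Let $z(w)\in\cK^+$ and $u\in\cA^\ell$. As in Lemma \ref{lem:linear}, $\la_{wu}=\la_w+t\la_w^{|w|}$ with $t$ bounded, and
\[
\y-\pi_{\la_{wu}}(wu)=\la_w^{|w|}\big(z(w)-tD-\pi_{\la_0}(u)+o(1)\big).
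\]
Here $o(1)\to0$ as $n_0\to\infty$, uniformly in $w$. Applying $\phi$ gives $z(wu)=f_u^{-1}(z(w))+o(1)$. In the same way, $z(w_0)=z_{n_0}+o(1)$.

Start from $w_0$. Whenever the current word $w$ has $z(w)\in q$, append a word chosen uniformly from $\cW_q$. For large $n_0$ the point $z(w)$ never leaves $\cK^+$. So the resulting sequence is the coding of $\lim\la_w\in E$. This defines a measure $\nu$ on $E$, carried by an arbitrarily small neighbourhood of $\la_0$. Its lower local dimension at $\la$ is at least $\min_q\log\#\cW_q/(\ell L(\la))$. The first assertion follows. By Lemmas \ref{lem:E0} and \ref{lem:recurrent} and Corollary \ref{cor:resonant}, $(\la,D_\la)$ is free for $\nu$-almost every $\la$.

\emph{Step 2: most cubes have many words.} Assume the additional hypotheses and put $d=d_p(\la_0)>0$. We claim that
\begin{equation}\label{eq:many}
\liminf_{\ell\to\infty}\tfrac1\ell\log N_\ell(z)\ge dL(\la_0)\quad\text{for Lebesgue almost every }z\in A.
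\end{equation}
Let $\om$ be uniformly distributed in $\cA^\N$. By Lemmas \ref{lem:EK} and \ref{lem:smooth}, $\mu_{\la_0,D}$ is absolutely continuous. So $z=\phi\pi_{\la_0}(\om)$ has a density $g$. As $\cK\subset A$ has interior, $B=\cK\cap\{g\le C\}$ has positive probability for some $C$. Given $z$, the probability that $\om|_n=w$ is $\la_0^{dn}g(f_w^{-1}z)/g(z)$. Hence
\[
\PP\big(\phi\pi_{\la_0}(\sigma^n\om)\in B\,\big|\,z\big)\le C\la_0^{dn}N_n(z)/g(z).
\]
By the ergodic theorem, the Ces\`aro means of the left side almost surely have a positive limit. So, for each $\ep>0$ and all large $\ell$, the left side is bounded away from zero for some $n\in[(1-2\ep)\ell,(1-\ep)\ell]$. Also $N_\ell\ge N_n$ by Lemma \ref{lem:recurrent}. Thus the inequality in \eqref{eq:many} holds on a set of positive measure. Every $f_w$ maps this set into itself, so it has positive lower density at every point of $A$. The Lebesgue density theorem gives \eqref{eq:many}.

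Fix $\ep\in(0,d)$ and call $q$ \emph{poor} if $\#\cW_q<\la_0^{-(d-\ep)\ell}$. By \eqref{eq:many}, the number of poor cubes is at most $\ep_\ell\la_0^{-(p-1)\ell}$, where $0<\ep_\ell\to0$.

\emph{Step 3: poor cubes are rarely visited.} Apply Lemma \ref{lem:CP} to $\nu^{w_0}$ with block length $\ell$. Let $P=P^-$ at a $\nu$-typical $\la$. For $P$-almost every $\eta$, the first block is uniform on $\cW_q$ for some $q=q(\eta)$. So $\ell h_P=\E\log\#\cW_q>0$, and the process $\tilde\om$ satisfies
\[
\ell h\le H(\tilde\om|_\ell)\le H(q)+\ell h_P.
\]
On the other hand, \eqref{eq:fibre} and Lemma \ref{lem:rational} give $h\ge(p-1)L(\la)+h_P$. Hence $H(q)\ge(p-1)\ell L(\la_0)-1$ if $n_0$ is large. Counting cubes gives
\[
H(q)\le(p-1)\ell L(\la_0)+C-\PP(q\text{ is poor})\log(1/\ep_\ell).
\]
So $\PP(q\text{ is poor})\le\ep$ if $\ell$ was chosen large. Then $h_P\ge(1-\ep)(d-\ep)L(\la_0)$. The lower local dimension of $\nu$ at $\la$ is at least $h_P/L(\la)$. Letting $n_0\to\infty$ and then $\ep\to0$ completes the proof.
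\end{proof}

\begin{proof}[Proof of Theorem \ref{main:every}]
Both ranges lie above $3/8$, so Theorem \ref{main:upper} gives $\ld\le d_p$ there. The point $1/2$ was treated in Section \ref{sec:typical}.

(i) Let $\la_0\in(\sqrt2-1,1/2)$ be a non-isolated point of $E$. By Lemma \ref{lem:recurrent} and Proposition \ref{prop:lower}, each neighbourhood of $\la_0$ meets $E$ in a set of positive dimension. By Lemma \ref{lem:E0} and Corollary \ref{cor:resonant}, it contains a non-isolated, non-resonant point $\la_1\in E\setminus(E_0\cup E_1)$. Proposition \ref{prop:lower} gives $\ld(\y,\la_1)\ge d_2(\la_1)$. Let $\la_1\to\la_0$ and use the upper semicontinuity of $\ld(\y,\cdot)$.

(ii) Consider the Borel set of non-resonant $\la\in E\setminus(E_0\cup E_1)$ in the stated range at which \eqref{eq:formula} fails. Suppose it has positive dimension, and take a Frostman measure on it. At a typical point $\la_0$, Lemma \ref{lem:CP} gives $h_P>0$, and then \eqref{eq:fibre} and Lemma \ref{lem:rational} give $\beta=(p-1)L(\la_0)$. So the set of accumulation points of $(z_n)$ has box dimension $p-1$. Since $f_w(\cU)\subset\cU$ for all $w$, the set $A\setminus\cU$ is uniformly porous and has smaller upper box dimension. Hence some accumulation point lies in $\cU$. By Proposition \ref{prop:lower}, \eqref{eq:formula} holds at $\la_0$, a contradiction.

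So, up to a set of dimension zero, \eqref{eq:formula} can fail only at resonant parameters. These are bounded by Corollary \ref{cor:resonant}, and there are none when the $y_i$ are rationally independent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
Fix $\eta>0$ and put $J=[\frac12-(1+\eta)\ep,\frac12-\ep]$. By \cite[Proposition 4.8]{JKLW}, each $\La(y_i)$ contains Cantor sets with maximum $1/2$ and arbitrarily large thickness. Choose them with thickness greater than $\max\{24p^2,4p(1+\eta)/\eta\}$. For small $\ep$, their convex hulls contain $J$, and their gaps meeting $J$ have length at most $|J|/(4p)$. The proof of \eqref{eq:split} applies to these sets, also when $p=2$, and gives $\dim_H(\La(\y)\cap J)\ge2/3$.

By Theorem \ref{main:every}, \eqref{eq:formula} then holds at some interior point of $J$. Together with Theorem \ref{main:upper}, this places the dimension in question between $d_p(\frac12-(1+\eta)\ep)$ and $d_p(\frac12-\ep)$. Finally, $d_p(1/2)=1$ and $d_p'(1/2)=2p/\log2$.
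\end{proof}

\section{Final remarks}

The exception in Theorem \ref{main:upper} cannot be removed.

\begin{example}\label{ex:triple}
Let $S=\{(0,0),(1,0),(0,1)\}$. If $(y_1,y_2)\in\pi_\la(S^\N)$, then the two codings add without carries, so $y_1+y_2\in K_\la$. Let $I\subset(1/3,3/8)$ be an open interval, and choose $\la_0\in I$ and $\om^0$ as at the end of Section \ref{sec:typical}. Proposition \ref{prop:density} gives a set of pairs $(y_1,y_2)$ of positive measure, with $y_1+y_2<1/2$, for which
\[
\dim_H\big(\La(y_1,y_2,y_1+y_2)\cap I\big)\ge\frac{\log3}{-\log\la_0}-1 .
\]
For short $I$ this exceeds $\max\{0,d_3(\sup I)\}$. In particular, additive triples can have positive dimension below $c_3=0.353\ldots$.
\end{example}

We have not proved the lower bound in \eqref{eq:formula} for \emph{every} $\y$ on the whole of $(c_p,1/2]$. Below the ranges of Theorem \ref{main:every} we have it only for almost every $\y$. The proof of Proposition \ref{prop:lower} uses these ranges only through Lemma \ref{lem:recurrent}. For $p=2$, extending that lemma to all $\la>1/4$ would require $K_\la+uK_\la$ to contain an interval for the relevant slopes $u$. To our knowledge this is open even for typical $\la$ and $u$.

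\end{document}
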